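# Complete asymptotic expansions for joint moments of characteristic polynomials from the orthogonal and unitary symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider joint moments of the characteristic polynomial and any number of its derivatives over $\mathrm{USp}(2N)$ and $\mathrm{SO}(2N)$, with arbitrary complex exponents. We find the exact domain on which these integrals converge. On the whole of that domain we prove an asymptotic expansion to all orders in $1/N$, and express every coefficient through one solution of the $\sigma$-Painlevé III′ equation. For real exponents we also represent the leading coefficient using the Bessel point process. This strengthens the theorems of Assiotis, Bothner, Keating, Simm and Wei, which give the leading term for the second derivative on part of the domain. The proof rests on an exact relation between Jacobi ensembles of consecutive sizes, and yields an all-order expansion for singular hard edge statistics for every $\beta>0$.

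## 1. Introduction

Averages of characteristic polynomials over the classical compact groups are often governed by Painlevé transcendents. Since the work of Keating and Snaith [15], they have also served as models for moments of $L$-functions in families. For moments involving derivatives in the unitary setting, see [6, 7, 8]. The orthogonal and symplectic cases were studied in [1, 14, 4, 3].

Let $\varphi_A(\theta)=\det(\mathbf I-\mathrm e^{-\mathrm i\theta}A)$. For $m\ge2$ and $\mathbf h=(h_0,\dots,h_m)\in\mathbb C^{m+1}$, put
$$
F_N(\mathbf h)=\int\prod_{n=0}^m|\varphi_A^{(n)}(0)|^{h_n}\,\mathrm d\mu_{\rm Haar}(A),\tag{1.1}
$$
the integral being over $\mathrm{USp}(2N)$ or $\mathrm{SO}(2N)$. To treat both groups together, set $b=\frac12$ for $\mathrm{USp}(2N)$ and $b=-\frac12$ for $\mathrm{SO}(2N)$, and write
$$
s=\sum_nh_n,\qquad a=s+b,\qquad \delta(\mathbf h)=\frac{s(s+2b)}2+\sum_nnh_n,
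$$
$$
\mathfrak g(s)=G(1+b)\,(2\pi)^{s/2}\,2^{-s(s+4b)/2},
$$
where $G$ is the Barnes function. Let $\mathbf e(u)=(e_1(u),e_2(u),\dots)$ be the elementary symmetric functions of a summable sequence $u$. For $y=(y_1,y_2,\dots)$ and $y_0=1$, define
$$
R_n(y)=\sum_{0\le k\le n/2}\frac{n!}{4^k(n-2k)!}\,y_k,\qquad f_{\mathbf h}(y)=\prod_{n=0}^mR_n(y)^{h_n}.
$$
Thus $R_0=R_1=1$ and $R_2=1+y_1/2$.

**Definition 1.1.** For $a>-1$, let $\mathfrak B_a=(\mathfrak B_a^1<\mathfrak B_a^2<\cdots)$ be the Bessel point process, that is, the determinantal process on $(0,\infty)$ with kernel
$$
\frac{\sqrt x\,J_{a+1}(\sqrt x)J_a(\sqrt y)-\sqrt y\,J_{a+1}(\sqrt y)J_a(\sqrt x)}{2(x-y)}.
$$
The sequence $1/\mathfrak B_a$ of reciprocals is almost surely summable.

The strongest earlier results on (1.1) for non-integer exponents are the following.

**Proposition 1.2** ([4, Theorem 1.3], [3, Theorem 1.3]). *The limit*
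$$
\lim_{N\to\infty}N^{-\delta(\mathbf h)}F_N(\mathbf h)=\frac{\mathfrak g(s)}{G(1+a)}\,\mathbb E\big[f_{\mathbf h}(\mathbf e(1/\mathfrak B_a))\big]\tag{1.2}
$$
*holds in each of the following cases:*

*(a) all $h_n\ge0$, and in addition $h_0>\frac12$ for $\mathrm{SO}(2N)$;*

*(b) $\mathbf h=(s-h,0,h)$ with $s$ real, $a>-1$ and $\operatorname{Re}h<a+1$.*

In case (b), [3, Theorem 1.5] gives a Painlevé representation of the limit. Its proof shows that, for $a>-1$ and $z>0$,
$$
\mathbb E\big[\mathrm e^{-zR_2(\mathbf e(1/\mathfrak B_a))}\big]=\exp\int_0^z\sigma(t;a)\,\frac{\mathrm dt}t,\tag{1.3}
$$
where $\sigma=\sigma(z;a)$ is a distinguished solution of the $\sigma$-Painlevé III′ equation
$$
(z\sigma'')^2+4(\sigma'+1)^2(z\sigma'-\sigma)-\big(a\sigma'+a+\tfrac12\big)^2=0.\tag{1.4}
$$

### 1.1. Main results

Let $\mathcal D$ be the set of $\mathbf h$ such that
$$
r(r+b)+\sum_{n=0}^m\big(r-\lfloor n/2\rfloor\big)_+\operatorname{Re}h_n>0\qquad\text{for all integers }r\ge1.\tag{1.5}
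$$
It is open and convex. We write $\mathbf 1_n$ for the $n$-th unit vector, and pad exponent vectors with zeros when necessary.

**Theorem 1.3.**

*(i) If $\mathbf h\in\mathcal D$, the integral (1.1) converges absolutely for every $N$. If $\mathbf h\notin\mathcal D$, it fails to do so for all large $N$.*

*(ii) There are holomorphic functions $c_0,c_1,\dots$ on $\mathcal D$ such that, for every $K\ge1$ and locally uniformly on $\mathcal D$,*
$$
F_N(\mathbf h)=N^{\delta(\mathbf h)}\Big(\sum_{k=0}^{K-1}\frac{c_k(\mathbf h)}{N^k}+O(N^{-K})\Big).
$$

*(iii) Each $c_k(\mathbf h)$ is a finite linear combination of values $c_0(\mathbf h+\mathbf j)$ at integer shifts $\mathbf j$, possibly involving higher derivatives, with coefficients polynomial in $\mathbf h$. In particular,*
$$
c_1(\mathbf h)=\frac{s+2b}2\Big(\delta(\mathbf h)\,c_0(\mathbf h)-\sum_{n=1}^mnh_n\,c_0(\mathbf h-\mathbf 1_n+\mathbf 1_{n-1})\Big).\tag{1.6}
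$$
*For $c_k(s,h):=c_k(s-h,0,h)$, only the values $c_0(s,h-j)$ with $j\ge0$ are needed.*

**Remark 1.4.** For $\mathbf h=(s-h,0,h)$, condition (1.5) reads
$$
\operatorname{Re}h<\min_{r\ge1}r(\operatorname{Re}a+r),\qquad s\in\mathbb C.
$$
The condition $a>-1$ in [3] makes the associated Jacobi ensemble a probability measure, but the joint moment can exist without it. For example, Theorem 1.3 covers $\int|\varphi_A''(0)|^h\,\mathrm d\mu_{\rm Haar}$ for $\operatorname{Re}h>-5$ over $\mathrm{USp}(2N)$ and for $\operatorname{Re}h>-3$ over $\mathrm{SO}(2N)$. Proposition 1.2 requires real $h>-\frac32$ and $h>-\frac12$, respectively.

Also $\mathcal D\supset[0,\infty)^{m+1}$, so the restriction $h_0>\frac12$ is removed, as was expected in [4].

**Theorem 1.5.** *Let $\mathbf h\in\mathcal D$ with $s$ real. Choose an integer $r\ge0$ with $a+2r>-1$, and write $\mathfrak B=\mathfrak B_{a+2r}$. Then*
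$$
c_0(\mathbf h)=\frac{\mathfrak g(s)}{G(1+a+2r)}\,\mathbb E\!\int\limits_{0<t_1<\dots<t_r<\mathfrak B^1}\!\!f_{\mathbf h}\big(\mathbf e(1/t,1/\mathfrak B)\big)\prod_{i<j}(t_j-t_i)^2\prod_{i=1}^r\Big[t_i^a\prod_{j\ge1}\Big(1-\frac{t_i}{\mathfrak B^j}\Big)^2\Big]\mathrm dt.\tag{1.7}
$$
*In particular, $c_0>0$ at the real points of $\mathcal D$, and (1.2) holds whenever $\mathbf h\in\mathcal D$ and $a>-1$.*

For $a\le-1$, the measure in (1.7) is infinite. The corresponding scaling limit of Jacobi ensembles is Bufetov's infinite Bessel process [9].

To state the Painlevé representation, regard the $y_k$ as elementary symmetric functions and let $p_k$ be the corresponding power sums. Thus $\mathbb C[y_1,y_2,\dots]=\mathbb C[p_1,p_2,\dots]$, with $\deg y_k=\deg p_k=k$. Put
$$
\mathcal V_k=\sum_{j\ge1}j\,p_{j+k}\frac{\partial}{\partial p_j}+\sum_{l=1}^{k-1}p_lp_{k-l}-ap_k+\mathbf 1_{\{k=1\}},\qquad Y_n=\frac{R_n}{R_2^{\binom n2}},\qquad\tilde h=\sum_n\binom n2h_n.
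$$

**Theorem 1.6.**

*(i) The function $T_a(z)=G(1+a)^{-1}\exp\int_0^z\sigma(t;a)\,\mathrm dt/t$ extends holomorphically to $a\in\mathbb C$, $\operatorname{Re}z>0$. For every $a$ we have $T_a\not\equiv0$, the function $\sigma(z;a):=zT_a'/T_a$ solves (1.4), and*
$$
T_{a-1}T_{a+1}=-2\big(1+\sigma'(z;a)\big)T_a^2.\tag{1.8}
$$

*(ii) There is a unique linear map $Q\mapsto T_a[Q]$, from $\mathbb C[p_1,p_2,\dots][R_2^{-1}]$ to functions of $z>0$, such that*
$$
T_a[1]=T_a,\qquad T_a[R_2Q]=-T_a[Q]',\qquad T_a[R_2^{-1}Q](z)=\int_z^\infty T_a[Q](t)\,\mathrm dt,
$$
*and $T_a[p_{k+1}Q]=\frac2z\,T_a[\mathcal V_kQ]$ for $k\ge1$ and polynomial $Q$.*

*(iii) For every $\mathbf h\in\mathcal D$ and every integer $\ell\ge0$ with $\ell>\operatorname{Re}\tilde h$,*
$$
c_0(\mathbf h)=\frac{\mathfrak g(s)}{\Gamma(\ell-\tilde h)}\int_0^\infty z^{\ell-\tilde h-1}\sum_{j_3,\dots,j_m\ge0}\Big[\prod_{n=3}^m\binom{h_n}{j_n}\Big]\,T_a\Big[R_2^\ell\prod_{n=3}^m(Y_n-1)^{j_n}\Big](z)\,\mathrm dz.\tag{1.9}
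$$
*The series converges absolutely for each $z>0$, and the integral of its sum converges absolutely. In particular, on the whole domain of Remark 1.4,*
$$
c_0(s,h)=\mathfrak g(s)\,\frac{(-1)^\ell}{\Gamma(\ell-h)}\int_0^\infty z^{\ell-h-1}\,T_a^{(\ell)}(z)\,\mathrm dz.
$$

The series in (1.9) terminates when $h_3,\dots,h_m$ are non-negative integers. For real $a\le-1$, relation (1.8) computes $T_a$ in finitely many steps from the solutions constructed in [3]. For sufficiently large real $a$, a reduction of polynomial insertions to derivatives of (1.3) was obtained in [4, Theorem 1.6] using Hankel determinants.

### 1.2. Proof strategies

We deduce these theorems from a result on Jacobi $\beta$-ensembles. In this subsection and in Sections 2–5, $b>-1$ and $a\in\mathbb C$ are arbitrary. Let $\kappa=\beta/2>0$, let $\Delta(x)=\prod_{i<j}|x_i-x_j|$, and put
$$
\mu_N^{a,b}(\mathrm dx)=\Delta(x)^{2\kappa}\prod_{j=1}^Nx_j^a(1-x_j)^b\,\mathrm dx,\qquad0<x_1<\dots<x_N<1,\qquad u_j=1/x_j.
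$$
For $\operatorname{Re}a>-1$, the total mass is Selberg's integral
$$
Z_N^{a,b}=\prod_{j=0}^{N-1}\frac{\Gamma(a+1+j\kappa)\,\Gamma(b+1+j\kappa)\,\Gamma((j+1)\kappa)}{\Gamma(a+b+2+(N+j-1)\kappa)\,\Gamma(\kappa)}.\tag{1.10}
$$
Fix an entire function $\mathcal G_\kappa$, positive on $(-1,\infty)$, whose zeros with multiplicity are $-1-i-j\kappa$ for $i,j\in\mathbb Z_{\ge0}$. Take $\mathcal G_1(a)=G(1+a)$. Then $\widehat Z_N^{a,b}=\mathcal G_\kappa(a)Z_N^{a,b}$ is holomorphic and zero-free for $\operatorname{Re}a>-1-\kappa(N-1)$, and positive for real $a$ there. For a fixed $\eta\in\mathbb R$, define
$$
\mathcal J_N^a(f)=\frac1{\widehat Z_N^{a,b}}\int f\Big(\mathbf e\Big(\frac u{(N+\eta)^2}\Big)\Big)\,\mu_N^{a,b}(\mathrm dx).
$$

We next describe the test functions. For $\gamma\in\mathbb R^q$, let $d_r(\gamma)=\sum_k\min(r,k)\gamma_k$. A *weight* $W$ is a finite sum of monomials $y^\gamma$ on $(0,\infty)^q$. It is *admissible for $a$* if each of its exponents satisfies
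$$
d_r(\gamma)<r(\operatorname{Re}a+1)+\kappa r(r-1)\qquad\text{for all }r\ge1.\tag{1.11}
$$
This is an open condition on $(\gamma,a)$. Let $\mathcal S(W)$ be the space of smooth $f$ on $(0,\infty)^q$ for which all the norms
$$
\|f\|_{W,p}=\max_{|\alpha|\le p}\ \sup_y\frac{|y^\alpha\partial^\alpha f(y)|}{W(y)}
$$
are finite. Let $\mathcal S_a$ be the union of these spaces over all $q$ and all admissible $W$.

Finally, let $\mathcal B$ consist of the finite-order operators $\sum_\alpha Q_\alpha(y)\partial^\alpha$ with polynomial coefficients such that each monomial $y^\nu$ of $Q_\alpha$ satisfies $d_r(\nu)\le d_r(\alpha)$ for all $r$.

**Theorem 1.7.** *There are linear functionals $L_a$ on $\mathcal S_a$, independent of $\eta$, and operators $D_0=1,D_1,\dots\in\mathcal B$, polynomial in $a$, with the following property. Let $K\ge1$, and let $W$ be admissible for all $a$ in a compact set $\mathcal A\subset\mathbb C$. Then there are $C,p,N_0$ such that*
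$$
\Big|\mathcal J_N^a(f)-\sum_{k<K}\frac{L_a(D_kf)}{(N+\eta)^k}\Big|\le\frac{C\|f\|_{W,p}}{N^K},\qquad|\mathcal J_N^a(f)|\le C\|f\|_{W,p}\tag{1.12}
$$
*for $a\in\mathcal A$, $N\ge N_0$ and $f\in\mathcal S(W)$. If $a$ is real and $\eta=\eta_*:=\frac{a+b+1}{2\kappa}-\frac12$, then $D_k=0$ for odd $k$.*

For even $\beta$, Forrester, Rahman and Shen [12] obtain expansions in even inverse powers of the same variable $N+\eta_*$ for different observables, namely correlation functions and gap probabilities.

The proof has three steps. In Section 2 we map $\mu_{N+1}^{a,b}$ and $\mu_N^{a,b}$ to multiples of the same measure by two interlacing kernels. In Section 3 we expand both kernels as differential operators; this is possible because each changes $e_k(u)$ by a relative amount $O(1/N)$, uniformly in $u$. In Section 4 we solve the resulting recursion in $N$. For non-real $a$, taking absolute values loses a power of $N$, but this power does not depend on the order of the expansion, so further terms absorb it. Section 5 identifies $L_a$ for $\beta=2$, and Section 6 returns to the groups.

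Such kernels go back to Dixon and to Anderson [2]; see also [13]. Consistency under interlacing kernels was used to prove convergence of joint moments in [6] and, for general $\beta$, in [5].

## 2. Two Interlacing Kernels for the Jacobi Ensemble

**Lemma 2.1.** *For real $a,g_1,\dots,g_N$, the function $\prod_iu_i^{g_i}$ is $\mu_N^{a,b}$-integrable if and only if*
$$
\epsilon_r:=r(a+1)+\kappa r(r-1)-(g_1+\dots+g_r)>0\qquad\text{for }1\le r\le N.
$$

*Proof.* Substitute $x_i=t_it_{i+1}\cdots t_N$ with $t\in(0,1)^N$. The integrand becomes
$$
\prod_rt_r^{\epsilon_r-1}\cdot\Big[\prod_{i<j}(1-x_i/x_j)^{2\kappa}\prod_i(1-x_i)^b\Big].
$$
The bracket is at most $\prod_i\max\{1,(1-t_i)^b\}$, and is bounded below by a positive constant on $(0,\frac12)^N$. ∎

For fixed $N\ge k$ we have $e_k(u)\asymp u_1\cdots u_k$. Hence $\mathcal J_N^a(f)$ converges absolutely for $f\in\mathcal S_a$ and large $N$.

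We use the Dixon–Anderson formula [11, §4.2] in the following form. Let $t_0,\dots,t_n$ be distinct real *nodes*, with *parameters* $\lambda_i$ of positive real part. Give the simplex $\{w_i>0,\ \sum w_i=1\}$ the Dirichlet measure of total mass one with density proportional to $\prod w_i^{\lambda_i-1}$. The zeros $v_1,\dots,v_n$ of $\sum_iw_i\prod_{j\ne i}(z-t_j)$ interlace the nodes, and the image measure is
$$
\frac{\Gamma(\sum\lambda_i)}{\prod\Gamma(\lambda_i)}\prod_{i<j}|t_i-t_j|^{1-\lambda_i-\lambda_j}\;\Delta(v)\prod_{i,j}|t_i-v_j|^{\lambda_i-1}\,\mathrm dv.\tag{2.1}
$$

Assume $\operatorname{Re}a>-1-\kappa(N-1)$, and put $\rho=a+b+2+\kappa(N-1)$. We define two kernels, each producing $N$ points $x'_j=1/u'_j$ in $(0,1)$.

- The kernel $\Lambda^-$ acts on $N+1$ points. The $u'_j$ are the zeros for the nodes $u_1,\dots,u_{N+1}$, all with parameter $\kappa$.
- The kernel $\Lambda^+$ acts on $N$ points. The $x'_j$ are the zeros for the nodes $0,x_1,\dots,x_N$, with parameters $\rho,\kappa,\dots,\kappa$.

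**Proposition 2.2.** *If $\psi$ is integrable with respect to $|\mu_N^{a,b+\kappa}|$, then*
$$
\frac1{\widehat Z_{N+1}^{a,b}}\int\Lambda^-\psi\;\mathrm d\mu_{N+1}^{a,b}=\frac1{\widehat Z_N^{a,b}}\int\Lambda^+\psi\;\mathrm d\mu_N^{a,b}.
$$

*Proof.* In the variables $x,x'$, the measure $\mu_{N+1}^{a,b}(\mathrm dx)\Lambda^-(x,\mathrm dx')$ has density
$$
\frac{\Gamma(\kappa(N+1))}{\Gamma(\kappa)^{N+1}}\,\Delta(x)\Delta(x')\prod_{i,j}|x_i-x_j'|^{\kappa-1}\prod_ix_i^{a+\kappa N}(1-x_i)^b\prod_j(x_j')^{-\kappa(N+1)}.
$$
Integrate out $x$ using (2.1), with nodes $0,x',1$ and parameters $a+1+\kappa N,\kappa,\dots,\kappa,b+1$. The result is $C^-\mu_N^{a,b+\kappa}(\mathrm dx')$, where
$$
C^-=\frac{\Gamma(\kappa(N+1))\,\Gamma(a+1+\kappa N)\,\Gamma(b+1)}{\Gamma(\kappa)\,\Gamma(a+b+2+2\kappa N)}.
$$

In the variables $u,u'$, the measure $\mu_N^{a,b}(\mathrm dx)\Lambda^+(x,\mathrm dx')$ has density
$$
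\frac{\Gamma(\rho+\kappa N)}{\Gamma(\rho)\Gamma(\kappa)^N}\,\Delta(u)\Delta(u')\prod_{i,j}|u_i-u_j'|^{\kappa-1}\prod_i(u_i-1)^b\prod_j(u_j')^{-\rho-\kappa N}.
$$
Integrate out $u$, with nodes $1,u'$ and parameters $b+1,\kappa,\dots,\kappa$. This gives
$$
C^+\Delta(u')^{2\kappa}\prod_j(u_j'-1)^{b+\kappa}(u_j')^{-\rho-\kappa N}\,\mathrm du'=C^+\mu_N^{a,b+\kappa}(\mathrm dx'),\qquad C^+=\frac{\Gamma(\rho+\kappa N)\,\Gamma(b+1)}{\Gamma(\rho)\,\Gamma(b+1+\kappa N)}.
$$
By (1.10), $C^-/C^+=\widehat Z_{N+1}^{a,b}/\widehat Z_N^{a,b}$. The same computations with $\operatorname{Re}a$ in place of $a$ justify the use of Fubini's theorem. ∎

## 3. Uniform Expansion of the Kernels

Let $\xi_1,\xi_2,\dots$ be independent Gamma variables of shape $\kappa$ and scale one. For a multi-index $\alpha$, put
$$
P_\alpha=\mathbb E\prod_k\Big(\sum_i\xi_i\,u_i\frac{\partial e_k(u)}{\partial u_i}\Big)^{\alpha_k}.
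$$
This polynomial is symmetric in $u$ and is unchanged by appending a zero variable. It is therefore a polynomial $P_\alpha(y)$ in $y=\mathbf e(u)$ that does not depend on the number of variables. Set
$$
B_n=\sum_{|\alpha|=n}\frac{P_\alpha(y)}{\alpha!}\,\partial^\alpha,\qquad E=\sum_kk\,y_k\partial_k.
$$
Then $B_0=1$ and $B_1=\kappa E$.

**Lemma 3.1.** *$\mathcal B$ is an algebra containing every $B_n$. Each element of $\mathcal B$ maps $\mathcal S(W)$ continuously into some $\mathcal S(W')$, where $W'$ is admissible whenever $W$ is.*

*Proof.* The product of $y^\nu\partial^\alpha$ and $y^{\nu'}\partial^{\alpha'}$ is a combination of terms $y^{\nu+\nu'-\lambda}\partial^{\alpha+\alpha'-\lambda}$. Since $d_r$ is linear, $\mathcal B$ is an algebra. Only finitely many terms of an operator act on a function of $q$ variables, and $y^\nu\partial^\alpha$ maps $\mathcal S(W)$ continuously into $\mathcal S(y^{\nu-\alpha}W)$. This proves the mapping property.

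The product $\mathbf e(u)^\nu$ has degree $d_r(\nu)$ in $u_1,\dots,u_r$, and its lexicographically leading monomial attains that degree. With sufficiently many variables, different $\nu$ give different leading monomials. So a combination $\sum c_\nu\mathbf e(u)^\nu$ has degree $\max\{d_r(\nu):c_\nu\ne0\}$ in $u_1,\dots,u_r$. By its definition, $P_\alpha$ has degree at most $d_r(\alpha)$ in these variables. Hence $B_n\in\mathcal B$. ∎

We shall use the standard estimate
$$
|\Gamma(x+\mathrm it)|=\Gamma(x)\big(1+O(1/x)\big),\qquad x\to+\infty,\quad t\text{ bounded}.\tag{3.1}
$$

**Lemma 3.2.** *Let $\zeta_-=\kappa(N+1)$ and $\zeta_+=1-\rho$. For $f\in\mathcal S(W)$ and $M>0$, write $y=\mathbf e(u/M^2)$. Then, for each $K$ and all large $N$,*
$$
\int f\big(\mathbf e(u'/M^2)\big)\,\Lambda^\pm(x,\mathrm dx')=\sum_{n<K}\frac{(-1)^n}{(\zeta_\pm)_n}B_nf(y)+O\big(N^{-K}\|f\|_{W,K}\,W(y)\big).
$$
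*Here $(\zeta)_n$ is the rising factorial. The estimate is uniform in $x$, $M$, $f$ and bounded $a$.*

*Proof.* Put $\pi_{k,i}=u_i\,\partial_{u_i}e_k(u)/e_k(u)$. Then $0\le\pi_{k,i}\le1$ and $\sum_i\pi_{k,i}=k$. The definitions of $\Lambda^-$ and $\Lambda^+$ give, respectively,
$$
\prod_j(1+zu_j')=\sum_iw_i\prod_{j\ne i}(1+zu_j),
$$
$$
\prod_j(1+zu_j')=\prod_j(1+zu_j)+\sum_{i\ge1}\frac{w_i}{w_0}\,zu_i\prod_{j\ne i}(1+zu_j).
$$
Comparing coefficients, we find $e_k(u')=e_k(u)(1\pm X_k)$, where
$$
X_k=\sum_iw_i\pi_{k,i}\quad\text{for }\Lambda^-,\qquad X_k=\sum_{i\ge1}\frac{w_i}{w_0}\pi_{k,i}\quad\text{for }\Lambda^+.
$$
With $n=\sum n_i$, the Dirichlet moments in the two cases are
$$
\mathbb E\prod_iw_i^{n_i}=\frac{\prod_i(\kappa)_{n_i}}{(\zeta_-)_n},\qquad\mathbb E\prod_i\Big(\frac{w_i}{w_0}\Big)^{n_i}=\frac{(-1)^n\prod_i(\kappa)_{n_i}}{(\zeta_+)_n}.\tag{3.2}
$$
Since $\mathbb E\,\xi_i^n=(\kappa)_n$, it follows that
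$$
y^\alpha\,\mathbb E(\pm X)^\alpha=\frac{(-1)^{|\alpha|}P_\alpha(y)}{(\zeta_\pm)_{|\alpha|}}.
$$
Taylor's formula for $f\big((y_k(1\pm X_k))_k\big)$ therefore produces the stated main terms. Its remainder is at most
$$
C\|f\|_{W,K}\,W(y)\Big(\sum_{k\le q}X_k\Big)^K\prod_{k\le q}\max\big\{1\pm X_k,\,(1\pm X_k)^{-1}\big\}^{A},\tag{3.3}
$$
where $A$ and $C$ depend only on $W$ and $K$.

By (3.1), the modulus of the Dirichlet measure with complex $\rho$ is a bounded multiple of the one with parameter $\operatorname{Re}\rho$. So we may take $\rho$ real when integrating (3.3). Jensen's inequality with weights $\pi_{k,i}/k$, together with (3.2), gives $\mathbb EX_k^n=O(N^{-n})$ for each fixed $n$. In particular, $1+X_k$ has bounded moments of every fixed order.

It remains to bound negative moments of $1-X_k$ for $\Lambda^-$. Choose a set $I$ of $2k$ indices containing all $i$ with $\pi_{k,i}>\frac12$. Then
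$$
1-X_k=\sum_iw_i(1-\pi_{k,i})\ge\frac12\sum_{i\notin I}w_i.
$$
The last sum has the law $\mathrm{Beta}(\kappa(N+1-2k),2k\kappa)$, whose negative moments of any fixed order are bounded for large $N$. Hölder's inequality applied to (3.3) completes the proof. ∎

## 4. Large-$N$ Expansion for the Jacobi Ensemble

Write $|\mathcal J_N^a|$ for integration against the modulus of the measure that defines $\mathcal J_N^a$.

**Lemma 4.1.** *For each compact $\mathcal A\subset\mathbb C$ there is $\omega\ge0$ such that, for every weight $W$ admissible on $\mathcal A$,*
$$
|\mathcal J_N^a|(W)=O(N^\omega)\qquad\text{uniformly for }a\in\mathcal A.
$$
*The exponent $\omega$ does not depend on $W$. If $\mathcal A\subset\mathbb R$, one may take $\omega=0$.*

*Proof.* First let $a$ be real. Let $y^\gamma$ be admissible, and put $d=\sum k\gamma_k$ and $I_N=\mathcal J_N^a(y^\gamma)\in(0,\infty)$. We have $B_1y^\gamma=\kappa d\,y^\gamma$. Proposition 2.2 and Lemma 3.2 with $K=2$ give
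$$
I_{N+1}(N+1+\eta)^{2d}\Big(1-\frac dN+O(N^{-2})\Big)=I_N(N+\eta)^{2d}\Big(1+\frac dN+O(N^{-2})\Big).
$$
Thus $I_{N+1}/I_N=1+O(N^{-2})$, and $I_N$ is bounded, locally uniformly in $a$.

For complex $a$,
$$
|\mathcal J_N^a|(W)=\frac{\widehat Z_N^{\operatorname{Re}a,b}}{|\widehat Z_N^{a,b}|}\,\mathcal J_N^{\operatorname{Re}a}(W).
$$
By (3.1) and the formulas for $C^\pm$, the first factor is multiplied by $1+O(1/N)$ when $N$ increases by one. It is therefore $O(N^\omega)$. ∎

*Proof of Theorem 1.7.* All error terms below are uniform on $\mathcal A$ and carry a factor $\|f\|_{W,p}$ for some $p$. This follows from Lemmas 3.1 and 4.1, because only finitely many operators are used for a given $K$.

**Step 1: a recursion in $N$.** Put $M=N+\eta+\frac12$. Then $\zeta_-=\kappa M+\tau_-$ and $\zeta_+=-\kappa M+\tau_+$, where
$$
\tau_-=\kappa\big(\tfrac12-\eta\big),\qquad\tau_+=\kappa\big(\tfrac32+\eta\big)-(a+b+1).
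$$
Define formal series in $1/M$, with coefficients in $\mathcal B$, by
$$
A_\pm(M)=\exp\Big(2E\log\Big(1+\frac1{2M}\Big)\Big)\sum_{n\ge0}\frac{(-1)^n}{(\kappa M+\tau_\pm)_n}B_n.
$$
Since $B_1=\kappa E$, we have $A_\pm(M)=1+O(M^{-2})$.

Apply Proposition 2.2 to $\psi=f(\mathbf e(u'/M^2))$, and expand both sides by Lemma 3.2. The functionals $\mathcal J_{N+1}^a$ and $\mathcal J_N^a$ use the scales $(M+\frac12)^2$ and $(M-\frac12)^2$. We pass to these scales by Taylor's formula
$$
g(\lambda y_1,\lambda^2y_2,\dots)=\sum_{j<K}\frac{(\log\lambda)^j}{j!}E^jg(y)+O\big(|\log\lambda|^K\|g\|_{W',K}\,W'(y)\big),\tag{4.1}
$$
with $\lambda=(1\pm\frac1{2M})^2$. Let $[\,\cdot\,]_K$ denote truncation before the term $M^{-K}$. Lemma 4.1 then gives
$$
\mathcal J_{N+1}^a\big([A_-(M)]_Kf\big)-\mathcal J_N^a\big([A_+(-M)]_Kf\big)=O(N^{\omega-K}).\tag{4.2}
$$

**Step 2: a formal solution.** Let $\Phi(M)=A_-(M)A_+(-M)^{-1}=1+O(M^{-2})$. There is a unique formal series $U(M)=1+\sum_{k\ge1}U_kM^{-k}$ such that
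$$
U(M+\tfrac12)=\Phi(M)\,U(M-\tfrac12).\tag{4.3}
$$
Indeed, the coefficient of $M^{-k-1}$ in (4.3) expresses $kU_k$ through $U_0,\dots,U_{k-1}$ and the coefficients of $\Phi$. Define $D_k$ by $U(M)^{-1}=\sum_kD_kM^{-k}$. All these operators lie in $\mathcal B$ and are polynomial in $a$.

If $\eta=\eta_*$, then $\tau_+=\tau_-$, so $\Phi(-M)=\Phi(M)^{-1}$. In that case $U(-M)$ also solves (4.3). By uniqueness $U$ is even, and so is $U^{-1}$.

**Step 3: summation.** Write $A_+(-M)^{-1}U(M-\frac12)=\sum_k\Psi_kM^{-k}$. Apply (4.2) to $\Psi_kf$, multiply by $M^{-k}$, and sum over $k<K$. By (4.3) and Lemma 4.1, the numbers
$$
S_N(f)=\sum_{k<K}\frac{\mathcal J_N^a(U_kf)}{(N+\eta)^k}
$$
satisfy $S_{N+1}(f)-S_N(f)=O(N^{\omega-K})$. For $K>\omega+1$ they therefore converge to a limit $L_a(f)$, which is continuous on $\mathcal S(W)$, and
$$
S_N(f)=L_a(f)+O(N^{\omega+1-K}).
$$
Increasing $K$ changes $S_N(f)$ by $o(1)$, so $L_a$ does not depend on $K$. Now replace $f$ by $D_jf$, divide by $(N+\eta)^j$, and sum over $j<K$. We obtain
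$$
\mathcal J_N^a(f)=\sum_{j<K}\frac{L_a(D_jf)}{(N+\eta)^j}+O(N^{\omega+1-K}).
$$
Here $K$ is arbitrarily large and $\omega$ is fixed. Moving the surplus terms into the error gives (1.12).

In particular, $L_a(f)=\lim_N\mathcal J_N^a(f)$. Changing $\eta$ replaces $f$ by a dilate that tends to $f$ in $\mathcal S(W)$. So the second bound in (1.12) shows that $L_a$ does not depend on $\eta$. ∎

Suppose that $f$ depends holomorphically on parameters and stays locally bounded in $\mathcal S(W)$. Then $L_a(f)$ is holomorphic in $a$ and in these parameters, since it is a locally uniform limit of holomorphic functions.

## 5. The Limiting Functional for $\beta=2$

From now on $\kappa=1$, and $\eta=0$ unless stated otherwise. Formula (1.10) gives
$$
\widehat Z_N^{a,b}=\frac{G(N+1)\,G(N+a+1)\,G(N+b+1)\,G(N+a+b+1)}{G(b+1)\,G(2N+a+b+1)}.\tag{5.1}
$$
We also use Barnes' expansion
$$
\log\frac{G(N+c+1)}{G(N+1)}\sim c\Big(N\log N-N+\frac{\log2\pi}2\Big)+\frac{c^2}2\log N+\frac{2c^3-c}{12N}+\cdots.\tag{5.2}
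$$
It holds to all orders, locally uniformly in $c\in\mathbb C$, with coefficients polynomial in $c$.

**Lemma 5.1.** *Let $a>-1$, and let $x$ have law $\mu_N^{a,b}/Z_N^{a,b}$. Then $u/N^2$, padded with zeros, converges in distribution in $\ell^1$ to $1/\mathfrak B_a$.*

*Proof.* Any fixed number of coordinates converge jointly, by the standard hard edge limit recalled in [3, Section 5]. The sum of all coordinates converges in distribution to $\sum_j1/\mathfrak B_a^j$, by [3, Proposition 1.11].

Let $(v,S)$ be a subsequential limit in law of the pair consisting of the sequence and its sum, in $\mathbb R^{\mathbb N}\times\mathbb R$. Then $S\ge\sum v_j$, and the two sides have the same law. Hence they are equal almost surely. Skorokhod's representation and Scheffé's lemma give convergence in $\ell^1$. ∎

**Proposition 5.2.** *The functional $L_a$ does not depend on $b$. For real $a$ and $f\in\mathcal S_a$, $L_a(f)$ equals the right side of (1.7), with $f$ in place of $f_{\mathbf h}$ and without the factor $\mathfrak g(s)$.*

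*Proof.* Let $a$ be real. If $W$ is admissible, then so is $W^*=W\sum_{k\le q}(y_k^\varepsilon+y_k^{-\varepsilon})$ for small $\varepsilon>0$. By Lemma 4.1, $\mathcal J_N^a(W^*)$ is bounded, and $W^*/W$ tends to infinity outside compact subsets of $(0,\infty)^q$. It is therefore enough to identify $\lim\mathcal J_N^a(f)$ for continuous, compactly supported $f$.

For $r=0$, this is done by Lemma 5.1, and the answer does not involve $b$. Now let $a_0\in\mathbb C$ and $f\in\mathcal S_{a_0}$. Then $L_a(f)$ is holomorphic on an open right half-plane containing $a_0$. By the identity theorem, it is independent of $b$ throughout that half-plane.

For $r\ge1$ we may thus take $b=0$. Put $x_i=t_i/N^2$ for $i\le r$, and $v_j=1/(N^2x_{r+j})$. Then
$$
\mu_N^{a,0}(\mathrm dx)=N^{-2r(a+r)}\,\Delta(t)^2\prod_{i\le r}\Big[t_i^a\prod_j(1-t_iv_j)^2\Big]\mathrm dt\;\,\mu_{N-r}^{a+2r,0}(\mathrm dx_{r+1}\cdots\mathrm dx_N)
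$$
on $t_1<\dots<t_r<1/v_1$. By (5.1) and (5.2),
$$
N^{-2r(a+r)}\,\frac{Z_{N-r}^{a+2r,0}}{\widehat Z_N^{a,0}}\longrightarrow\frac1{G(1+a+2r)}.
$$

Using Lemma 5.1, couple the normalized ensembles so that $v\to1/\mathfrak B_{a+2r}$ almost surely in $\ell^1$. Put $S=\sum v_j$. On the support of $f$, the $t_i$ are bounded away from zero. Hence the integrand in $t$ is at most $C\prod_i(1+t_i)^A\mathrm e^{-2St_i}$ for some $A$. By dominated convergence, the $t$-integral converges almost surely to the one in (1.7).

That integral is also at most $C(1+S^{-A'})$ for some $A'>0$. This is bounded in $L^2$ by Lemma 4.1, because $y_1^{-2A'}$ is admissible for $a+2r$. So the expectations converge. ∎

The next lemma is a hard edge form of the loop equations.

**Lemma 5.3.** *Let $a\in\mathbb C$, let $k\ge1$, and let $Q$ be a polynomial. Let $g=\mathrm e^{-zR_2}$ with $z>0$, or $g=R_2^h$ with $\operatorname{Re}h$ sufficiently negative. Then*
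$$
L_a\big(p_{k+1}Q\,\partial_1g\big)=-L_a\big((\mathcal V_kQ)\,g\big).
$$

*Proof.* In the variables $u\in(1,\infty)^N$, the symmetrized density is proportional to
$$
\varrho(u)=\Delta(u)^2\prod_i(u_i-1)^bu_i^{-a-b-2N}.
$$
With $p_l=\sum_iu_i^l$, so that $p_0=N$, differentiation gives
$$
\frac1\varrho\sum_i\partial_{u_i}\big(u_i^k(u_i-1)\varrho\big)=\sum_{l=1}^{k-1}p_lp_{k-l}-ap_k+\Big[(a+b+2N)p_{k-1}-\sum_{l=0}^{k-1}p_lp_{k-1-l}\Big].
$$
For $k=1$, the bracket equals $N(N+a+b)$. For $k\ge2$, it equals $(a+b)p_{k-1}-\sum_{l=1}^{k-2}p_lp_{k-1-l}$, which has degree $k-1$ and does not involve $N$.

Multiply by $(Qg)(\mathbf e(u/N^2))\,\varrho(u)$ and integrate by parts. The boundary terms vanish because $b>-1$ and $g$ decays. Note that $\sum_iu_i^{k+1}\partial_{u_i}p_j=jp_{j+k}$. After division by $N^{2k}$, the terms of degree $k-1$ carry a factor $N^{-2}$, and their integrals are bounded by (1.12). Hence
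$$
\mathcal J_N^a\big(p_{k+1}Q\,\partial_1g+(\mathcal V_kQ)\,g\big)=O(1/N).
$$
Let $N\to\infty$. ∎

**Lemma 5.4.** *If $f\in\mathcal S_a$ and $\operatorname{Re}w>0$, then*
$$
L_a(f)=\frac1{\Gamma(w)}\int_0^\infty z^{w-1}L_a\big(fR_2^w\mathrm e^{-zR_2}\big)\,\mathrm dz,
$$
*and the integral converges absolutely.*

*Proof.* Let $f\in\mathcal S(W)$ with $W$ admissible. Choose $0<\varepsilon<\operatorname{Re}w$ such that $W'=(1+y_1^\varepsilon)W$ is admissible. Since $R_2\ge1$,
$$
\big|y_1^j\partial_1^j\big(R_2^w\mathrm e^{-zR_2}\big)\big|\le C_jR_2^{\operatorname{Re}w}(1+zR_2)^j\mathrm e^{-zR_2}\le C_j'\,z^{\varepsilon-\operatorname{Re}w}\mathrm e^{-z/2}R_2^\varepsilon.
$$
So every norm of $fR_2^w\mathrm e^{-zR_2}$ in $\mathcal S(W')$ is $O(z^{\varepsilon-\operatorname{Re}w}\mathrm e^{-z/2})$. The identity holds for $\mathcal J_N^a$ by Fubini's theorem. It passes to the limit by (1.12) and dominated convergence. ∎

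## 6. Proofs of Theorems 1.3, 1.5 and 1.6

Now $b=\pm\frac12$ and $a=s+b$. Let $\mathrm e^{\pm\mathrm i\theta_j}$ be the eigenvalues of $A$. By Weyl's integration formula, the points $x_j=\sin^2(\theta_j/2)$ have law $\mu_N^{b,b}/Z_N^{b,b}$. Moreover, $\varphi_A(0)=4^N\prod_jx_j$, and
$$
\frac{\varphi_A(\mathrm iv/N)}{\varphi_A(0)}=\mathrm e^v\prod_j\Big(1+u_j\sinh^2\frac v{2N}\Big).
$$
Consequently
$$
|\varphi_A^{(n)}(0)|=\varphi_A(0)\,N^nR_n\big(\mathbf e(u/N^2);1/N\big),\tag{6.1}
$$
where
$$
R_n(y;\epsilon)=\sum_{0\le k\le n/2}y_k\,\partial_v^n\Big[\mathrm e^v\Big(\frac{\sinh(\epsilon v/2)}\epsilon\Big)^{2k}\Big]_{v=0}.
$$
The coefficient of each $y_k$ is an even polynomial in $\epsilon$ with non-negative coefficients, and $R_n(y;0)=R_n(y)$. With $f_{\mathbf h,\epsilon}=\prod_nR_n(\,\cdot\,;\epsilon)^{h_n}$, we obtain for large $N$
$$
F_N(\mathbf h)=\Pi_N(s)\,N^{\sum nh_n}\,\mathcal J_N^a(f_{\mathbf h,1/N}),\qquad\Pi_N(s)=4^{Ns}\,G(1+b)\,\frac{\widehat Z_N^{a,b}}{\widehat Z_N^{b,b}}.\tag{6.2}
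$$
By (5.1), (5.2) and $b^2=\frac14$,
$$
\Pi_N(s)\sim\mathfrak g(s)\,N^{s(s+2b)/2}\Big(1+\frac{s(s+2b)^2}{4N}+\cdots\Big).\tag{6.3}
$$
This holds to all orders, locally uniformly in $s$, with coefficients polynomial in $s$.

*Proof of Theorem 1.3.* (i) Fix $N$. Since $u_i>1$, (6.1) gives
$$
|\varphi_A^{(n)}(0)|\asymp\varphi_A(0)\prod_{i\le\min(N,\lfloor n/2\rfloor)}u_i.
$$
By Lemma 2.1, absolute convergence is equivalent to
$$
\sum_n\min(r,\lfloor n/2\rfloor)\operatorname{Re}h_n<r(\operatorname{Re}a+r)\tag{6.4}
$$
for $1\le r\le N$. This inequality is the same as the one in (1.5).

(ii) Fix a point of $\mathcal D$, and choose real numbers $g_n$ slightly larger than the real parts of its coordinates. Put
$$
W=\prod_{n:\,g_n\ge0}\Big(\sum_{0\le k\le n/2}y_k^{g_n}\Big)\prod_{n:\,g_n<0}y_{\lfloor n/2\rfloor}^{g_n}.
$$
Every exponent $\gamma$ of $W$ satisfies $d_r(\gamma)\le\sum_n\min(r,\lfloor n/2\rfloor)g_n$. By (6.4), $W$ is admissible for all $\mathbf h$ near the chosen point. Since $R_n\ge1$, we also have $|f_{\mathbf h}|\le CW$ there.

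For $0\le\epsilon\le1$ we have $R_n(y;\epsilon)\asymp\sum_{k\le n/2}y_k$. Hence all $\epsilon$-derivatives of $f_{\mathbf h,\epsilon}$ are bounded in $\mathcal S(W)$. Expand $f_{\mathbf h,1/N}$ by Taylor's formula, apply Theorem 1.7 to each term, and use (6.2) and (6.3). This proves (ii), with
$$
c_0(\mathbf h)=\mathfrak g(s)\,L_a(f_{\mathbf h}).\tag{6.5}
$$

(iii) Consider finitely supported integer vectors $\mathbf j$ with
$$
\sum_nj_n=0,\qquad\sum_n\min(r,\lfloor n/2\rfloor)\,j_n\le0\quad\text{for all }r.
$$
Such shifts preserve $s$ and the inequalities (6.4). Let $\mathcal F$ be the span of the corresponding functions $f_{\mathbf h+\mathbf j}$, with coefficients polynomial in $\mathbf h$.

The derivative $\partial_kf_{\mathbf h}$ is a combination of the functions $f_{\mathbf h}/R_n$ with $\lfloor n/2\rfloor\ge k$. The variable $y_k$ is a combination of $R_0,R_2,\dots,R_{2k}$. Since $R_0=1$, the entry $j_0$ can be adjusted freely. It follows that $\mathcal B$ preserves $\mathcal F$. The Taylor coefficients of $f_{\mathbf h,\epsilon}$ also lie in $\mathcal F$, because each is $f_{\mathbf h}$ times a polynomial in the ratios $y_k/R_n$ with $k\le n/2$. Together with (6.5), this proves the first assertion.

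For $\mathbf h=(s-h,0,h)$, we have $f_{\mathbf h,\epsilon}=R_2^h$. Thus $c_k(s,h)/\mathfrak g(s)$ is a combination, with polynomial coefficients, of terms
$$
L_a\big(Q\,\partial_1^jR_2^h\big),
$$
where $Q$ is a monomial in the power sums and $\deg Q\le j$. Suppose $\operatorname{Re}h$ is sufficiently negative. If $Q$ contains some $p_l$ with $l\ge2$, Lemma 5.3 replaces the term by terms of the same form with $j$ lowered by one. We eventually reach $Q=p_1^i$ with $i\le j$. Since $p_1=2R_2-2$, only the values $c_0(s,h-j')$ with $j'\ge0$ remain. The resulting identity extends to the whole convex domain by holomorphy.

Finally, it suffices by holomorphy to prove (1.6) for real $\mathbf h$. We have $f_{\mathbf h,1/N}=f_{\mathbf h}+O(N^{-2})$ in $\mathcal S(W)$. Pass to $\eta=\eta_*=(s+2b)/2$ by (4.1). Since $D_1=0$ for that choice,
$$
\mathcal J_N^a(f_{\mathbf h,1/N})=L_a(f_{\mathbf h})+\frac{s+2b}N\,L_a(Ef_{\mathbf h})+O(N^{-2}).
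$$
The definition of $R_n$ gives $ER_n=\frac n2(R_n-R_{n-1})$. Combining this with (6.3) yields (1.6). ∎

*Proof of Theorem 1.5.* Combine (6.5) with Proposition 5.2. ∎

*Proof of Theorem 1.6.* (i) Define $T_a(z)=L_a(\mathrm e^{-zR_2})$. For $\operatorname{Re}z>0$, the test function lies in $\mathcal S(y_1^{-A})$ for every $A>0$, locally uniformly in $z$. For large $A$, this weight is admissible on any given compact set of $a$. So $T_a(z)$ is holomorphic on $\mathbb C\times\{\operatorname{Re}z>0\}$. By Proposition 5.2 and (1.3), it has the stated form for $a>-1$.

After multiplication by $T_a^6$, equation (1.4) becomes a polynomial identity in $a$, $z$, $T_a$ and its derivatives. It therefore holds for all $a$.

To prove (1.8), let $a>1$ and $b=\frac12$, and consider the Hankel determinant
$$
\mathsf H_N^a(t)=\int\mathrm e^{-t\sum_ju_j}\,\mathrm d\mu_N^{a,b}.
$$
By [10, (124)], as recalled in [3, Section 6],
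$$
\frac{\mathrm d}{\mathrm dt}\Big(t\frac{\mathrm d}{\mathrm dt}\log\mathsf H_N^a\Big)=-(2N+a+b)\,\mathsf Y_{12}(0)\,\mathsf Y_{21}(0)-N.
$$
Here $\mathsf Y$ is the Fokas–Its–Kitaev matrix of degree $N$ for the weight $x^a(1-x)^b\mathrm e^{-t/x}$. Heine's formulas for orthogonal polynomials and their Cauchy transforms, and (5.1), give
$$
\mathsf Y_{12}(0)\,\mathsf Y_{21}(0)=\frac{\mathsf H_{N+1}^{a-1}\,\mathsf H_{N-1}^{a+1}}{(\mathsf H_N^a)^2},\qquad\frac{\widehat Z_{N+1}^{a-1,b}\,\widehat Z_{N-1}^{a+1,b}}{(\widehat Z_N^{a,b})^2}=\frac{N(N+b)}{2N+a+b}.
$$
Set $t=z/(2N^2)$. By Theorem 1.7 with $\eta=-j$,
$$
\mathrm e^{-z}\,\frac{\mathsf H_{N+j}^{a-j}(t)}{\widehat Z_{N+j}^{a-j,b}}\longrightarrow T_{a-j}(z),\qquad j=0,\pm1,
$$
locally uniformly in $\operatorname{Re}z>0$, and hence with all derivatives. In the limit,
$$
T_{a-1}T_{a+1}=-2\big(T_a^2+T_aT_a'+z\,(T_aT_a''-T_a'^2)\big).
$$
This is (1.8), and it extends to all $a$ by holomorphy.

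For $\operatorname{Re}a>-1$, Lemma 5.4 with $f=1$ and $w=1$ gives
$$
-\int_0^\infty T_a'(z)\,\mathrm dz=L_a(1)=\frac1{G(1+a)}\ne0.
$$
So $T_a\not\equiv0$ there. Suppose that $T_a\not\equiv0$ but $T_{a-1}\equiv0$. Then (1.8) forces $\sigma'\equiv-1$, which contradicts (1.4). By induction, $T_a\not\equiv0$ for every $a$.

(ii) Put $T_a[Q](z)=L_a(Q\mathrm e^{-zR_2})$. For $z$ bounded away from zero, each norm of $Q\mathrm e^{-zR_2}$ is $O(\mathrm e^{-z/2})$ with respect to a suitable admissible weight. By continuity of $L_a$, we may differentiate and integrate in $z$ under $L_a$. This gives the rules for $R_2^{\pm1}$. The rule for $p_{k+1}$ is Lemma 5.3. The rules determine the map, since $p_1=2R_2-2$ and $\deg\mathcal V_kQ<\deg(p_{k+1}Q)$.

(iii) We have $f_{\mathbf h}=R_2^{\tilde h}\prod_{n\ge3}Y_n^{h_n}$. By (6.5) and Lemma 5.4 with $w=\ell-\tilde h$,
$$
c_0(\mathbf h)=\frac{\mathfrak g(s)}{\Gamma(\ell-\tilde h)}\int_0^\infty z^{\ell-\tilde h-1}\,L_a\Big(R_2^\ell\,\mathrm e^{-zR_2}\prod_{n\ge3}Y_n^{h_n}\Big)\,\mathrm dz.
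$$
It remains to justify the binomial expansion under $L_a$ for fixed $z>0$.

If $y=\mathbf e(u)$ with all $u_i>0$, then $y_k\le y_1^k/k!$. Also, for $k\le n/2$,
$$
\frac{n!}{2^k(n-2k)!}=\prod_{i<k}\binom{n-2i}2\le\prod_{i<k}\Big(\binom n2-i\Big).
$$
Hence $Y_n\le1$ at all such points. Choose a smooth function $\chi$ equal to $1$ on $(0,1]$ and to $0$ on $[\frac32,\infty)$. Since $L_a=\lim\mathcal J_N^a$, inserting the factor $\prod_n\chi(Y_n)$ changes none of the values of $L_a$ in question. Put
$$
g_{\mathbf j}=R_2^\ell\,\mathrm e^{-zR_2}\prod_{n\ge3}\chi(Y_n)(Y_n-1)^{j_n}.
$$
On the whole orthant, $Y_n\ge R_2^{-\binom m2}$ and $|y^\alpha\partial^\alpha Y_n|\le C_\alpha Y_n$. On the support of $g_{\mathbf j}$ we therefore have $|Y_n-1|\le1-\frac12R_2^{-\binom m2}$. It follows that, for all $A,A'>0$,
$$
|y^\alpha\partial^\alpha g_{\mathbf j}|\le C(1+|\mathbf j|)^{|\alpha|}\exp\Big(-\frac{zR_2}2-\frac{|\mathbf j|}2R_2^{-\binom m2}\Big)\le C'(1+|\mathbf j|)^{-A'}y_1^{-A}.
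$$
The binomial coefficients grow at most polynomially in $\mathbf j$. So the series $\sum_{\mathbf j}\prod_n\binom{h_n}{j_n}\,g_{\mathbf j}$ converges absolutely in every norm of $\mathcal S(y_1^{-A})$. Its sum is $R_2^\ell\mathrm e^{-zR_2}\prod_n\chi(Y_n)Y_n^{h_n}$. Taking $A$ large and applying $L_a$ term by term gives (1.9). ∎
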